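\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Wh}{\widehat{\mathcal{W}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\mut}{\mu^{\otimes}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Stationary states of the box-ball system]
{Level-restricted rigged configurations, stationary states and
long-time limits of the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

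\begin{abstract}
Rigged configurations split a configuration of the box-ball system into
components, one for each soliton size. We show that a translation
invariant random configuration is stationary if and only if all its level
restrictions are, and we describe all stationary states in this way. It
follows that a stationary state with weakly mixing components has
independent components, whereas mixing of the state alone is not enough.
This settles a conjecture of Ferrari, Nguyen, Rolla and Wang. We also
prove that every mixing initial state of finite energy converges under the
time evolution, and we identify the limit.
\end{abstract}

\maketitle

\section{Introduction}

The box-ball system of Takahashi and Satsuma \cite{TS} is the cellular
automaton
\begin{equation}\label{bbs}
 (Tw)_i=\min\Bigl\{1-w_i,\ \sum_{j<i}\bigl(w_j-(Tw)_j\bigr)\Bigr\},
\end{equation}
where $w_i\in\{0,1\}$ is the number of balls in box $i$. The sum is the
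load of a carrier that runs from left to right, picks up every ball, and
drops one in each empty box as long as it has any. In this form the rule
extends to bi-infinite configurations in which the density of balls is
less than $1/2$ \cite{CKST,FNRW}. We call a translation invariant law of
such a configuration a state. A state is stationary if it is also
invariant under $T$.

An integrable many-body system is expected to relax to a generalized Gibbs
ensemble, which remembers only the conserved quantities of the initial
state \cite{RDYO}. These ensembles should also be the only sufficiently
mixing stationary states. For hard rods, theorems of this kind go back to
Dobrushin and Sukhov \cite{DS}. For the box-ball system the same picture
underlies the generalized hydrodynamics of ref.~\cite{KMP}. A hydrodynamic
limit is proved in \cite{CS2}, and the motion of a soliton in equilibrium
is analyzed in \cite{OSS}.

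Many stationary states of \eqref{bbs} are known, among them Bernoulli
measures and two-state Markov chains \cite{CKST,CS1,FG,Su}. A general
construction is due to Ferrari, Nguyen, Rolla and Wang \cite{FNRW}. They
encode a configuration by sequences $\zeta_1,\zeta_2,\dots$, where the
component $\zeta_k$ locates the solitons of size $k$, and they prove that
independent translation invariant components give a stationary state. They
conjecture that under a mixing assumption there are no other stationary
states. We know of no earlier result in this converse direction, and of no
general theorem on convergence from a nonstationary state.

The components are an infinite version of the rigged configurations of
Kerov, Kirillov and Reshetikhin \cite{KKR}, which linearize the time
evolution \cite{KOSTY}; the identification is made in \cite{KS,MSSS}.
Schilling and Shimozono \cite{SS} showed that level restriction of
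$sl_n$-paths can be read off from their rigged configurations. For the
vacuum weight, a path has level at most $k$ exactly when it has no string
longer than $k$, and the riggings are subject to no new condition. (For
$sl_2$, which is all we need, the resulting fermionic formulas are older
\cite{B,W}.) This suggests restricting a whole state to level $k$ by
discarding its long strings.

Our main result is that a state is stationary if and only if all these
restrictions are stationary (see Definition~\ref{def inv} and
Theorem~\ref{main}). The reason is that a long soliton displaces all
shorter ones in proportion to their size, as the time evolution does. One
can therefore argue by induction on the level. This gives a recursive
description of all stationary states (Proposition~\ref{recursive}) and
decides the conjecture of \cite{FNRW}, whether the mixing assumption is
placed on the components or on the state. Weakly mixing components are
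always independent (Theorem~\ref{conj}). The induction step is modelled on
Furstenberg's proof that weak mixing implies weak mixing of all
orders~\cite{F}. A mixing stationary state, on the other hand, can have
dependent components (Example~\ref{counter}).

This cannot happen if the state has finite energy, that is, if changing
the content of one box preserves null sets. In fact we show that for every
mixing state $\mu$ of finite energy, stationary or not, $T^t\mu$ converges
as $t\to\infty$. The limit is obtained by keeping the law of each
component and making the components independent (see
Theorem~\ref{limit}). This covers all Markov chains of finite order with
positive transition probabilities and density less than $1/2$. There are
parallel results, at all densities, for carriers of finite capacity
(Theorem~\ref{finite}). Systems with several colours of balls are not
treated.

After fixing notation in Section~\ref{sec note}, we recall the time
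evolution and the notion of a state in Section~\ref{sec path}.
Section~\ref{sec rc} introduces the components and the level restrictions
and states Theorem~\ref{main}, whose proof is postponed to
Section~\ref{sec proof}. The classification of stationary states and the
long-time limits are the subjects of Sections~\ref{sec class}
and~\ref{sec limit}. Section~\ref{sec finite} deals with finite capacity.

\section{Notation}
\label{sec note}

Let $\N=\{0,1,2,\dots\}$. On any space of bi-infinite sequences $\sigma$
denotes the shift $(\sigma y)_i=y_{i+1}$. We write $\mu(f)=\int f\,d\mu$.
A local function is a bounded function of finitely many coordinates, and
probability measures converge if the integrals of all local functions do.
A process is a random bi-infinite sequence with entries in a countable set
and $\sigma$-invariant law. Relations between $\sigma$-algebras are
understood up to null sets. We use three standard facts of ergodic theory;
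see \cite{G}.

\begin{enumerate}
\item[(E1)] (Kac) Let $A$ be a Borel set of sequences, each of which
returns to $A$ infinitely often under $\sigma$ and under $\sigma^{-1}$,
and let $n_A$ be the first return time. Then $\mu\mapsto\mu(\,\cdot\mid
A)$ is a bijection from the $\sigma$-invariant probability measures on
$\bigcup_i\sigma^iA$ to the probability measures on $A$ that are invariant
under the return map and give $n_A$ a finite mean. This mean is
$1/\mu(A)$, and $\mu(f)=\mu\bigl(1_A\sum_{0\le
i<n_A}f\circ\sigma^i\bigr)$.

\item[(E2)] (Furstenberg, Zimmer) A process is weakly mixing relative to a
$\sigma$-invariant sub-$\sigma$-algebra $\ZZ$ if
\begin{equation*}
 \lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}
 \bigl\|\E[f\cdot f\circ\sigma^j\mid\ZZ]\bigr\|_1=0
\end{equation*}
for all bounded real $f$ with $\E[f\mid\ZZ]=0$. For trivial $\ZZ$ this is
ordinary weak mixing. Every ergodic process is weakly mixing relative to
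its maximal distal factor.

\item[(E3)] (Pinsker, Rokhlin, Sinai) If the entries of a process have
finite entropy, then its left and right tail $\sigma$-algebras both equal
its maximal factor of entropy zero. It is called a $K$-process if they are
trivial. In any measure preserving system, a factor generated by a
$K$-process is independent of every factor of entropy zero.
\end{enumerate}
Note that an $\N$-valued variable with finite mean has finite entropy.

\section{Paths}
\label{sec path}

In this section we define the time evolution on bi-infinite
configurations, following \cite{CKST,FNRW,TM}.

\subsection{Carriers}

A path is a sequence $w\in\{0,1\}^\Z$. Let $l\in\N\cup\{\infty\}$. A
carrier of capacity $l$ for $w$ is a sequence of loads $W\in\N^\Z$ with
\begin{equation}\label{carrier}
 W_i=\max\bigl\{0,\min\{l,\,W_{i-1}+2w_i-1\}\bigr\}.
\end{equation}
Given a carrier, call $i$ a \emph{record} if $W_i=W_{i-1}$, and let
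$r_i=r_i(w)$ be $1$ if $i$ is a record and $0$ otherwise. The time
evolution is
\begin{equation}\label{time}
 (Tw)_i=w_i+W_{i-1}-W_i .
\end{equation}
It keeps the letters at the records and flips all other letters. For $l=0$
every site is a record.

Call $i$ a \emph{slot} if $w_i=w_{i-1}$, and a \emph{change} otherwise.
Let $l\ge1$. A record is either a letter $0$ met by an empty carrier or a
letter $1$ met by a full one. Hence every record is a slot, and a slot
that directly follows a record is a record. This gives
\begin{equation}\label{flat}
 |(Tw)_i-(Tw)_{i-1}|=|w_i-w_{i-1}|+r_i-r_{i-1}.
\end{equation}
Indeed, this is clear if $r_i=r_{i-1}$. Otherwise exactly one of the two
letters is flipped, and $i$ is a slot if $r_i=1$ and a change if
$r_{i-1}=1$. Equation \eqref{flat} is also true for $l=0$.

\subsection{States}

Unless stated otherwise we take $l=\infty$. Let $\WW$ be the set of paths
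that have a carrier whose set of records is unbounded in both directions.
The load vanishes at a record, so this carrier is unique and equals
\begin{equation}\label{load}
 W_i=\max_{j\le i}\sum_{j<n\le i}(2w_n-1).
\end{equation}
We always use it to define $T$. The word strictly between two consecutive
records is called an \emph{excursion}. It has as many ones as zeros, and
$T$ acts on each excursion separately. The \emph{level} of an excursion is
the largest load on it; the empty excursion has level $0$.

A \emph{state} is a $\sigma$-invariant probability measure $\mu$ on $\WW$.
A path of density less than $1/2$ in both directions lies in $\WW$, since
\eqref{load} is then a carrier whose records are the strict running minima
of the partial sums of $2w_n-1$. Conversely, in a state the records have
positive density almost surely. So a $\sigma$-invariant law is a state if
and only if the density of ones is almost surely less than $1/2$. As $T$
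preserves the number of ones in each excursion, the image $T\mu$ of a
state is a state. We say that $\mu$ is \emph{stationary} if $T\mu=\mu$.

Let $\Wh$ be the set of $w\in\WW$ with a record at $0$, and denote the
records of such a path by $\dots<x_{-1}<x_0=0<x_1<\dotsb$. The \emph{Palm
measure} of a state is $\muh=\mu(\,\cdot\mid\Wh)$. By (E1),
\begin{equation}\label{palm}
 \mu(f)=\frac{\muh(Sf)}{\muh(x_1)},\qquad\text{where}\quad
 Sf=\sum_{0\le i<x_1}f\circ\sigma^i .
\end{equation}

\section{Rigged configurations}
\label{sec rc}

We construct the rigged configuration of a path one column at a time. The
procedure is the $10$-elimination of \cite{MIT,YYT}, which was used for
random paths in \cite{OSS,Su}.

\subsection{Removing a column}

Let $w$ be a path whose slots $\dots<s_{-1}<s_0<s_1<\dotsb$ are unbounded
in both directions. Define the reduced path by $w'_j=w_{s_j}$. All sites
strictly between $s_j$ and $s_{j+1}$ are changes, so there is a unique
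$\zeta\in\N^\Z$ with
\begin{equation}\label{gap}
 s_{j+1}-s_j=1+2\zeta(j)+|w'_{j+1}-w'_j|.
\end{equation}
If $0$ is a slot we number the slots so that $s_0=0$, unless another
numbering is specified. On such paths $w\mapsto(\zeta,w')$ is a bijection
onto $\N^\Z\times\{0,1\}^\Z$.

\begin{lemma}\label{reduce}
Let $l\ge1$. The formula $W_i=W'_j+w_i$ for $s_j\le i<s_{j+1}$ is a
bijection between the carriers $W$ of capacity $l$ for $w$ and the
carriers $W'$ of capacity $l-1$ for $w'$. The records of $w$ are the sites
$s_j$ for which $j$ is a record of $w'$.
\end{lemma}
\begin{proof}
Put $D=W-w$. If $W$ is a carrier, then $0\le D_i\le l-1$ for all $i$.
Assume only these inequalities. At a change, \eqref{carrier} says
$W_i=W_{i-1}+2w_i-1$, that is, $D_i=D_{i-1}$. At a slot, \eqref{carrier}
is equivalent to the same equation for $D$ with capacity $l-1$, and
$W_i=W_{i-1}$ is equivalent to $D_i=D_{i-1}$.
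\end{proof}

\subsection{Components}

By Lemma~\ref{reduce}, $w\in\WW$ if and only if $w'\in\WW$. For $w\in\WW$
we may therefore set $w^{(0)}=w$ and $w^{(k)}=(w^{(k-1)})'$. The sequence
$\zeta_k$ produced in the $k$-th step is the $k$-th \emph{component} of
$w$. The sites of $w$ that survive in $w^{(k)}$ are called
\emph{$k$-slots}. Records are $k$-slots for every $k$. If $x<y$ are
$k$-slots and $j\le k$, then the $j$-slots in $[x,y]$ and the entries of
$\zeta_j$ between them depend only on $w_x,\dots,w_y$.

Let $\Xi_k=(\N^\Z)^k$ and $\xi_k=(\zeta_1,\dots,\zeta_k)$. The paths in
$\WW$ with a $k$-slot at $0$ are parametrized by their \emph{coordinates}
$(\xi_k,w^{(k)})\in\Xi_k\times\WW$. Let $x>0$ be another $k$-slot. For
$j\le k$ let $P_j$ be the index of $x$ in $w^{(j)}$, and let $c_j$ be the
number of changes of $w^{(j)}$ in $(0,P_j]$. Summing \eqref{gap} gives
\begin{equation}\label{mn}
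 m_j=\sum_{0\le i<P_j}\zeta_j(i),\qquad
 c_{j-1}=c_j+2m_j,\qquad P_{j-1}=P_j+c_{j-1},
\end{equation}
where the first equation defines $m_j$. Thus the first $k$ components feel
the rest of the path only through the two numbers $P_k$ and $c_k$.

To express this, let $U_0=V_0$ be the identity of the one-point space
$\Xi_0$, write $R_k=U_kV_k$, and define maps of
$\Xi_k=\Xi_{k-1}\times\N^\Z$ by
\begin{equation}\label{UV}
\begin{split}
 U_k(\xi,\zeta)&=\bigl(U_{k-1}R_{k-1}^{2\zeta(0)}\xi,\ \sigma\zeta\bigr),\\
 V_k(\xi,\zeta)&=\bigl(R_{k-1}\xi,\ \zeta\bigr).
\end{split}
\end{equation}
By induction $U_k$ and $V_k$ are commuting homeomorphisms. For any
$P_k,c_k\in\N$ we have
\begin{equation}\label{powers}
 U_k^{P_k}V_k^{c_k}(\zeta_1,\dots,\zeta_k)
 =(\sigma^{P_1}\zeta_1,\dots,\sigma^{P_k}\zeta_k),
\end{equation}
where the $P_j$ are computed from \eqref{mn}. Indeed, by \eqref{UV} the
map on the left acts on $\Xi_{k-1}$ as
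$U_{k-1}^{P_k}R_{k-1}^{2m_k+c_k}=U_{k-1}^{P_{k-1}}V_{k-1}^{c_{k-1}}$.
The right side of \eqref{powers} lists the components of $\sigma^xw$, so
we obtain the following.

\begin{lemma}\label{move}
Let $w$ have coordinates $(\xi,v)\in\Xi_k\times\WW$. Seen from its next
$k$-slot, $w$ has coordinates $(U_kV_k^{|v_1-v_0|}\xi,\sigma v)$.
\end{lemma}

\subsection{Level restriction of paths}

A path $w\in\Wh$ has components $\zeta=(\zeta_k)_{k\ge1}$ in
$\Xi=\prod_{k\ge1}\N^\Z$. Define its \emph{restriction to level $k$} to be
the path $w^{[k]}\in\Wh$ with coordinates $(\xi_k,0^\Z)$. Its components
are $\zeta_1,\dots,\zeta_k,0,0,\dots$.

\begin{lemma}\label{level}
For $w\in\Wh$, $N\ge1$ and $k\ge0$ the following are equivalent.
\begin{enumerate}
\item All excursions between $x_{-N}$ and $x_N$ have level at most $k$.
\item The sites $-N,\dots,N$ are all records of $w^{(k)}$.
\item $\zeta_j(i)=0$ for all $j>k$ and $-N\le i<N$.
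\end{enumerate}
In this case $w$ and $w^{[k]}$ have the same letters and records on
$[x_{-N},x_N]$.
\end{lemma}
\begin{proof}
On a nonempty excursion the maximal load is attained only at letters $1$.
By Lemma~\ref{reduce}, each reduction therefore lowers its level by one.
Hence (1) and (2) are equivalent, and they hold for large $k$. By
\eqref{gap}, (2) holds for $k$ if and only if it holds for $k+1$ and
$\zeta_{k+1}(i)=0$ for $-N\le i<N$. So (2) and (3) are equivalent. The
last statement follows from (2).
\end{proof}

It follows that $w=\lim_kw^{[k]}$. The same limit builds a path from any
$\zeta\in\Xi$ such that, for each $i$, only finitely many $\zeta_k(i)$ are
nonzero. We identify $\Wh$ with the set of these $\zeta$; this is the
decomposition of \cite{FNRW}. For $x=x_1$ we have $(P_k,c_k)=(1,0)$ for
large $k$, so \eqref{mn} becomes
\begin{equation}\label{vac}
 P_k=1+2\sum_{j>k}(j-k)m_j,\qquad P_0=x_1 .
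\end{equation}
By descending induction $P_k$ is a nondecreasing function of
$(\zeta_j)_{j>k}$. In particular $x_1(w^{[k]})$ increases to $x_1(w)$.

\begin{rem}
An excursion is a classically restricted $sl_2$-path of weight zero. By
\cite{KS,MSSS}, the rigged configuration of the excursion following $0$
has $\zeta_k(i)$ strings of length $k$ with rigging $i$, and its vacancy
numbers are $P_k-1$. In these terms Lemma~\ref{level} is the vacuum case
of \cite[Theorem 8.2]{SS} for $sl_2$, and \eqref{mn} is the
$(m,n)$-system of \cite[Section 6]{SS}. The proofs below do not depend on
this identification.
\end{rem}

\begin{ex}
Let $w_0\dotsm w_{11}=0\,1110100010\,0$, with records at $0$ and $11$. The
slots are $0,2,3,7,8,11$. The successive reductions are $0\,1100\,0$,
$0\,10\,0$ and $0\,0$, and the components begin with
$\zeta_1=(0,0,1,0,1)$, $\zeta_2=(0,0,0)$ and $\zeta_3=(1)$. The excursion
has level $3$. The path $w^{[1]}$ begins with $0\,0\,0\,10\,0\,0\,10\,0$.
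\end{ex}

\subsection{Level restriction of states}

Let $\mu$ be a state. Let $d_k$ be the probability that $0$ is a $k$-slot,
and let $\mu_k$ be the law of $(\xi_k,w^{(k)})$ given this event. By
Lemma~\ref{level}, only records are $k$-slots for all $k$, so $d_k$
decreases to $d_\infty=\mu(\Wh)>0$. With $q_k=d_k/d_\infty$ we have
\begin{equation}\label{density}
 \muh=q_k\,r_0\,\mu_k .
\end{equation}
By (E1) and Lemma~\ref{move}, $(\zeta_k,w^{(k)})$ is a process under
$\mu_k$, and it is ergodic if $\mu$ is. We call the law $\nu_k$ of
$\zeta_k$ under $\mu_k$ the $k$-th \emph{component law} of $\mu$, and we
put $a_k=\nu_k(\zeta_k(0))$. The slots of $w^{(k-1)}$ have density
$d_k/d_{k-1}$ and the changes of $w^{(k)}$ have density $1-d_{k+1}/d_k$.
Taking means in \eqref{gap} therefore gives
\begin{equation}\label{convex}
 d_{k-1}-2d_k+d_{k+1}=2a_kd_k .
\end{equation}
Summing twice, we find
\begin{equation}\label{q}
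 q_k=1+2\sum_{j>k}(j-k)a_jq_j .
\end{equation}
In particular $\sum_j ja_jq_j<\infty$.

\begin{prop}\label{evolve}
The states $\mu$ and $T\mu$ have the same numbers $d_k$, and $(T\mu)_k$ is
the image of $\mu_k$ under the map
\begin{equation*}
 (\xi,v)\mapsto\bigl(V_k^{r_0(v)}\xi,\ Tv\bigr).
\end{equation*}
\end{prop}

Since $V_k$ fixes $\zeta_k$, the component laws are conserved. Moreover,
for every bounded measurable function $\phi$ on $\Xi_k$,
Proposition~\ref{evolve} and \eqref{density} give
\begin{equation}\label{key}
 \muh(\phi\circ V_k-\phi)=q_k\bigl((T\mu)_k(\phi)-\mu_k(\phi)\bigr).
\end{equation}

\begin{definition}\label{def inv}
A probability measure $\pi$ on $\Xi$ is \emph{level-invariant} if, for
every $k$, its marginal $\pi_k$ on $\Xi_k$ is invariant under $U_k$ and
$V_k$.
\end{definition}

Note that $\pi_k$ is the law of the restriction $w^{[k]}$. We can now
state the main result.

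\begin{theorem}\label{main}
Let $\pi$ be a probability measure on $\Wh$ with $\pi(x_1)<\infty$. The
following are equivalent.
\begin{enumerate}
\item $\pi$ is the Palm measure of a stationary state.
\item $\pi$ is level-invariant.
\item For every $k$, the law of $w^{[k]}$ is the Palm measure of a
stationary state.
\end{enumerate}
\end{theorem}

Proposition~\ref{evolve} and Theorem~\ref{main} are proved in
Section~\ref{sec proof}, which uses nothing from the intervening sections.

\section{Classification of stationary states}
\label{sec class}

\subsection{Adding one level}

By Theorem~\ref{main}, all stationary states can be built one level at a
time. The possible steps are as follows.

\begin{prop}\label{recursive}
Let $\pi_k$ be a probability measure on $\Xi_k$ that is invariant under
$U_k$ and $V_k$, and let $\II_k$ be the $\sigma$-algebra of
$R_k$-invariant sets. A probability measure $\pi_{k+1}$ on $\Xi_{k+1}$
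with marginal $\pi_k$ is invariant under $U_{k+1}$ and $V_{k+1}$ if and
only if
\begin{enumerate}
\item $\xi_k$ and $\zeta_{k+1}$ are conditionally independent given
$\II_k$, and
\item the restriction of $\pi_{k+1}$ to the $\sigma$-algebra generated by
$\II_k$ and $\zeta_{k+1}$ is invariant under $U_k\times\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi$ and $h$ be bounded functions of $\xi_k$ and $\zeta_{k+1}$, and
put $\bar\phi=\E[\phi\mid\II_k]$. If $\pi_{k+1}$ is invariant under
$V_{k+1}=R_k\times\id$, the mean ergodic theorem gives
\begin{equation}\label{cond}
 \pi_{k+1}(\phi h)=\pi_{k+1}(\bar\phi h),
\end{equation}
which is (1). Conversely \eqref{cond} implies invariance under $V_{k+1}$.
Assume (1). Since $U_k$ commutes with $R_k$, the conditional expectation
of $\phi\circ U_kR_k^{2n}$ is $\bar\phi\circ U_k$ for every $n$. Splitting
according to the value $n$ of $\zeta_{k+1}(0)$, we get
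\begin{equation*}
 \pi_{k+1}\bigl((\phi h)\circ U_{k+1}\bigr)
 =\pi_{k+1}\bigl(\bar\phi\circ U_k\cdot h\circ\sigma\bigr).
\end{equation*}
Comparison with \eqref{cond} shows that invariance under $U_{k+1}$ is
equivalent to (2).
\end{proof}

Thus the only freedom at level $k+1$ is the choice of a joining of the
system $(\II_k,U_k)$ with a process $\zeta_{k+1}$. The product joining is
always allowed. So every product of $\sigma$-invariant laws is
level-invariant, which recovers the stationary states of \cite{FNRW}.

\subsection{Independence of the components}

If $\pi$ is level-invariant, then each $\zeta_k$ is a process under $\pi$,
because $U_k$ acts on it as $\sigma$.

\begin{prop}\label{indep}
Let $\pi$ be level-invariant with $\pi(\zeta_k(0))<\infty$ for all $k$. If
$\zeta_i$ is weakly mixing relative to a factor $\ZZ$ of $\zeta_i$, then
$\zeta_i$ and $(\zeta_k)_{k>i}$ are conditionally independent given $\ZZ$.
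\end{prop}
\begin{proof}
By \eqref{powers}, forgetting $\zeta_1$ turns $U_k$ and $V_k$ into
$U_{k-1}$ and $V_{k-1}$. So the law of $(\zeta_2,\zeta_3,\dots)$ is again
level-invariant, and we may assume $i=1$.

We show by induction on the level $k$ that $\zeta_1$ and
$\eta=(\zeta_2,\dots,\zeta_k)$ are conditionally independent given $\ZZ$.
For $k=1$ there is nothing to prove. Assume it for $k$. By \eqref{powers},
\begin{equation*}
 R_k^n(\zeta_1,\eta)=\bigl(\sigma^{e_n(\eta)}\zeta_1,\ R_{k-1}^n\eta\bigr),
\end{equation*}
where $e_n$ is the number $P_1$ obtained from \eqref{mn} with $P_k=c_k=n$.
The sequence $e_n$ is strictly increasing and $e_0=0$. By the ergodic
theorem the partial sums of $\zeta_2,\dots,\zeta_k$ grow at most linearly.
Hence $\sup_{n\ge1}e_n/n<\infty$ almost surely.

Let $f$ be a function of $\zeta_1$ with $\E[f\mid\ZZ]=0$ and $g$ a
function of $\eta$, both real and bounded by $1$. Put $\phi=fg$ and
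$\gamma_j=\E[f\cdot f\circ\sigma^j\mid\ZZ]$. Splitting according to the
value of $e_n$ and using the induction hypothesis, we obtain
$|\pi(\phi\cdot\phi\circ R_k^n)|\le\pi(|\gamma_{e_n}|)$. The $e_n$ are
distinct, so for every $C>0$
\begin{equation*}
 \frac1N\sum_{n=0}^{N-1}\bigl|\pi(\phi\cdot\phi\circ R_k^n)\bigr|
 \le\frac1N\sum_{0\le j<CN}\|\gamma_j\|_1
 +\pi\Bigl(\sup_{n\ge1}e_n/n>C\Bigr).
\end{equation*}
Let $N\to\infty$ and then $C\to\infty$. By (E2) the right side tends to
zero. The mean ergodic theorem now gives
\begin{equation*}
 \bigl\|\E[\phi\mid\II_k]\bigr\|_2^2
 =\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\pi(\phi\cdot\phi\circ R_k^n)=0.
\end{equation*}
By \eqref{cond}, $\pi(fgh)=0$ for every bounded function $h$ of
$\zeta_{k+1}$. The class of bounded $f$ with $\E[f\mid\ZZ]=0$ is stable
under multiplication by bounded $\ZZ$-measurable functions. So these $f$
have conditional expectation zero given $\ZZ$, $\eta$ and $\zeta_{k+1}$,
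which is the claim for $k+1$.
\end{proof}

\begin{theorem}\label{conj}
Let $\mu$ be a state, and consider its components under $\muh$.
\begin{enumerate}
\item Suppose that each component is a weakly mixing process. Then $\mu$
is stationary if and only if the components are independent.
\item Suppose that $\mu$ is ergodic and stationary. Then $\zeta_k$ has law
$\nu_k$, and it is conditionally independent of $(\zeta_j)_{j>k}$ given
its maximal distal factor.
\end{enumerate}
\end{theorem}
\begin{proof}
If the components are independent processes, then $\muh$ is
level-invariant and $\mu$ is stationary by Theorem~\ref{main}. Conversely
let $\mu$ be stationary. Then $\muh$ is level-invariant, and
$\muh(\zeta_k(0))\le q_ka_k<\infty$ by \eqref{density}. Part (1) follows
from Proposition~\ref{indep} with $\ZZ$ trivial. In (2) the law of
$\zeta_k$ is $\sigma$-invariant and at most $q_k\nu_k$. Since $\nu_k$ is
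ergodic, this law is $\nu_k$. Now apply (E2) and Proposition~\ref{indep}.
\end{proof}

The hypothesis of (1) cannot be replaced by mixing of $\mu$. The next
example locks two periodic components together, as in \cite{FNRW}, and
hides the period with a third one.

\begin{ex}\label{counter}
Let $\chi\in\N^\Z$ be the indicator of $3\Z$ and let $b$ be uniform in
$\Z/3\Z$. Put $\zeta_1=\zeta_4=\sigma^b\chi$, let $\zeta_5$ be a sequence
of independent fair bits independent of $b$, and let all other components
vanish. By \eqref{powers}, $U_3$ and $R_3$ shift $\zeta_1$ by one and by
three places. So on the support of this law $V_4$ is the identity and
$U_4$ replaces $b$ by $b+1$. At every other level the new component is
independent of the earlier ones, so the law is level-invariant by
Proposition~\ref{recursive}. As $x_1$ is bounded, we obtain a stationary
state $\mu$ with dependent components.

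The shift to the next record is $U_5$, which replaces $b$ by
$b+1+2\zeta_5(0)$. The successive values of $(b,\zeta_5(0))$ form an
irreducible Markov chain, and each value determines the excursion that
follows. Adding the position within the excursion, we see that $w$ is a
function of an irreducible finite Markov chain. By \eqref{mn}, one step
with $\zeta_5(0)=1$ returns to the same $b$ after $29$ sites, and three
steps with $\zeta_5(0)=0$ do so after $17$ sites. The chain is therefore
aperiodic, and $\mu$ is mixing.
\end{ex}

\section{Long-time limits}
\label{sec limit}

We now start from a state $\mu$ that need not be stationary, with
component laws $\nu_k$.

\subsection{The limiting state}

\begin{lemma}\label{product}
The measure $\nu=\bigotimes_{k\ge1}\nu_k$ is the Palm measure of a
stationary state $\mut$, and $\nu(x_1)=\muh(x_1)=q_0$.
\end{lemma}
\begin{proof}
Since $\sum_ka_k<\infty$, the Borel--Cantelli lemma shows that $\nu$ is
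concentrated on $\Wh$. It is level-invariant, so by Theorem~\ref{main} it
suffices to compute $\nu(x_1)$.

Let $p_k^{K}$ be the $\nu$-mean of the number $P_k$ in \eqref{vac} for the
path $w^{[K]}$. Since $P_j$ is independent of $\zeta_j$,
\begin{equation*}
 p_k^K=1+2\sum_{k<j\le K}(j-k)a_jp_j^K .
\end{equation*}
Comparison with \eqref{q} gives $p_k^K\le q_k$ by descending induction on
$k$. By monotone convergence the numbers $p_k=\nu(P_k)$ satisfy $p_k\le
q_k$ and solve \eqref{q}. The differences $\delta_k=q_k-p_k\in[0,q_0]$
thus satisfy $\delta_k=2\sum_{j>k}(j-k)a_j\delta_j$. Choose $K$ with
$2\sum_{j>K}ja_j<1$. Then $\sup_{k\ge K}\delta_k=0$, and so all $\delta_k$
vanish. Hence $\nu(x_1)=p_0=q_0$, which is $\muh(x_1)$ by (E1).
\end{proof}

Say that $\mu$ has \emph{finite energy} if flipping the letter $w_0$ takes
$\mu$-null sets to $\mu$-null sets.

\begin{theorem}\label{limit}
Let $\mu$ be a state.
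\begin{enumerate}
\item If all $\nu_k$ are weakly mixing, then
$\frac1N\sum_{t=0}^{N-1}T^t\mu\to\mut$ as $N\to\infty$.
\item If all $\nu_k$ are laws of $K$-processes, then $T^t\mu\to\mut$ as
$t\to\infty$.
\item The hypothesis of \textup{(2)} holds if $\mu$ has finite energy and
is ergodic under $\sigma^2$.
\end{enumerate}
In particular, every mixing state $\mu$ of finite energy converges to
$\mut$, and it is stationary if and only if $\mu=\mut$.
\end{theorem}

The proof uses two lemmas. The first transfers convergence from components
to paths.

\begin{lemma}\label{transfer}
Let $\mu^1,\mu^2,\dots$ be states with the same $d_k$ and $\nu_k$ as
$\mu$. If their Palm measures converge to $\nu$ on $\Xi$, then
$\mu^n\to\mut$.
\end{lemma}
\begin{proof}
Let $f$ be a local function of $w$ with $0\le f\le1$. There is an $N$ such
that $Sf$ depends only on the letters in $[x_{-N},x_N]$. By
Lemma~\ref{level} and \eqref{density}, the event $Sf(w)\ne Sf(w^{[k]})$
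has probability at most $2N\sum_{j>k}q_ja_j$, under $\nu$ and under every
$\muh^n$. This bound tends to zero as $k\to\infty$. Since $Sf(w^{[k]})$ is
a locally constant function of $\xi_k$, the law of $Sf$ under $\muh^n$
converges weakly to its law under $\nu$. Hence $\liminf\muh^n(Sf)\ge
\nu(Sf)$. By Lemma~\ref{product} the denominators in \eqref{palm} are all
equal, so $\liminf\mu^n(f)\ge\mut(f)$. The same argument applies to $1-f$.
\end{proof}

The second lemma says that a fixed window forgets every bounded part of
the initial path. The idea of following the load at one site through time
comes from \cite{CKST}.

\begin{lemma}\label{forget}
Let the law of the path $v$ be a state and let $N\ge0$. Let $X_t$ be the
list of the letters and record indicators of $T^tv$ on $[-N,N]$. Then the
tail $\sigma$-algebra of $(X_t)_{t\ge0}$ is contained in the left tail
$\sigma$-algebra of $v$.
\end{lemma}
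\begin{proof}
We first show that almost surely every site is a record of $T^tv$ for
infinitely many $t$. Summing \eqref{flat} over time, we see that the
numbers of record times of two neighbouring sites up to time $t$ differ by
at most one. So the event $B$ that $0$ is a record only finitely often is
$\sigma$-invariant. If $B$ had positive probability, the conditional law
given $B$ would be a state. In this state the probability of a record at
$0$ at time $t$ tends to zero. This is impossible, because that
probability is $d_\infty>0$ for all $t$.

Fix $a<-N$ and let $W_i(t)$ be the carrier of $T^tv$. By \eqref{time} and
\eqref{load}, the loads $W_a(t)$ for $t\ge0$ are functions of
$(v_i)_{i\le a}$. Feed these loads into the sites $i>a$ according to
\eqref{carrier} and \eqref{time}, starting with empty boxes at time $0$.
This produces letters $v_i^*(t)$, loads $W_i^*(t)$ and windows $X_t^*$
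that depend only on $(v_i)_{i\le a}$.

We claim that for each $i>a$ we have $v_i^*(t)=(T^tv)_i$ and
$W_i^*(t)=W_i(t)$ for all large $t$. By induction on $i$ we may assume
that the loads at $i-1$ agree from some time on. Choose a later time $t$
at which $i-1$ is a record of $T^tv$. Then the carrier arrives at $i$
empty, so in both systems box $i$ is empty at time $t+1$, whatever it held
before. From then on the two systems agree at $i$. This proves the claim.

So $X_t^*=X_t$ for all large $t$, and every tail event of $(X_t)$ agrees
almost surely with an event that depends only on $(v_i)_{i\le a}$. As $a$
is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

\begin{proof}[Proof of \textup{(1)}]
The average $\mu^N=\frac1N\sum_{t<N}T^t\mu$ is a state with the same $d_k$
and $\nu_k$ as $\mu$, and $T\mu^N-\mu^N=(T^N\mu-\mu)/N$. By \eqref{key},
\begin{equation*}
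 |\muh^N(\phi\circ V_k-\phi)|\le 2q_k\|\phi\|_\infty/N .
\end{equation*}
The law of $\zeta_k$ under $\muh^N$ is at most $q_k\nu_k$, so these Palm
measures are tight on $\Xi$. Let $\pi$ be a limit point. Since $V_k$ is
continuous, $\pi_k$ is invariant under $V_k$ for every $k$. As $V_{k+1}$
acts on $\Xi_k$ by $U_kV_k$, the measure $\pi$ is level-invariant. The law
of $\zeta_k$ under $\pi$ is $\sigma$-invariant and at most $q_k\nu_k$, so
it equals the ergodic law $\nu_k$. Proposition~\ref{indep} gives
$\pi=\nu$. Now apply Lemma~\ref{transfer}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $\pi^t$ be the Palm measure of $T^t\mu$. Let $f$ be a local function
of $\zeta_k$ with $\nu_k(f)=0$ and $g$ a local function of
$(\zeta_j)_{j>k}$, both bounded by $1$. It suffices to prove
\begin{equation}\label{decouple}
 \lim_{t\to\infty}\pi^t(fg)=0 .
\end{equation}
Indeed, by induction on the number of factors this gives
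$\pi^t(f_1\dotsm f_n)\to\nu_1(f_1)\dotsm\nu_n(f_n)$ for arbitrary local
functions $f_j$ of $\zeta_j$. Then $\pi^t\to\nu$ and Lemma~\ref{transfer}
applies.

The components $(\zeta_j)_{j>k}$ are those of the path $v=w^{(k)}$. Let
$G(v)$ be the value of $g$ on them if $0$ is a record of $v$, and zero
otherwise. By \eqref{density} and Proposition~\ref{evolve},
\begin{equation*}
 \pi^t(fg)=q_k\,\mu_k\bigl(f(\zeta_k)\,G(T^tv)\bigr).
\end{equation*}
There is an $M$ such that, for $v\in\Wh$, the value $G(v)$ depends only on
the letters of $v$ in $[x_{-M},x_M]$. By (E1) and Markov's inequality, in
any state the probability that $0$ is a record and
$[x_{-M},x_M]\not\subset[-N,N]$ is at most $2M/N$. Outside this event
$G(T^tv)$ is a function of the window $X_t$ of Lemma~\ref{forget}. Hence
\begin{equation*}
 |\pi^t(fg)|\le q_k\Bigl(\bigl\|\E[f\mid X_s,\ s\ge t]\bigr\|_1
 +\frac{2M}{N}\Bigr),
\end{equation*}
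where the expectation refers to $\mu_k$. By the reverse martingale theorem
the conditional expectation converges in $L^1$ to that given the tail of
$(X_t)$. By Lemma~\ref{forget} and (E3), this tail lies in a factor of
entropy zero of the process $(\zeta_k,v)$. It is therefore independent of
the $K$-process $\zeta_k$, and the limit is $\nu_k(f)=0$. Letting
$N\to\infty$ proves \eqref{decouple}.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Fix $k\ge1$. We show that the ergodic process $z=(\zeta_k,w^{(k)})$ has
trivial tails under $\mu_k$. Let $f_-$ be a bounded function measurable
with respect to its left tail. By (E3) it agrees almost surely with a
function $f_+$ measurable with respect to the right tail.

For $w\in\Wh$ replace $w_1w_2w_3$ by $000$ and by $100$, and call the
resulting values of the process $z^0$ and $z^1$. All three sequences
$z,z^0,z^1$ agree at negative indices. In both new paths site $3$ is a
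record. It is the third $k$-slot after $0$ in one and the first in the
other, so $z^1$ and $\sigma^2z^0$ agree at positive indices. By finite
energy, $z^0$ and $z^1$ avoid any given $\mu_k$-null set for almost every
$w$. Therefore, almost surely on $\Wh$,
\begin{equation*}
 f_-(z)=f_-(z^1)=f_+(z^1)=f_+(\sigma^2z^0)=f_-(\sigma^2z^0)
 =f_-(\sigma^2z).
\end{equation*}
The same holds for each $f_-\circ\sigma^n$, and every orbit meets $\Wh$.
Thus $f_-=f_-\circ\sigma^2$ almost surely under $\mu_k$.

Suppose that $f_-$ is not constant. By ergodicity $g=f_--f_-\circ\sigma$
is nonzero, and $g\circ\sigma=-g$. Let $0<x$ be consecutive $k$-slots of
$w$. By \eqref{mn} with $P_k=1$ and $c_k=|w_x-w_0|$ we have $x\equiv
1+k(w_x-w_0)\pmod 2$. Consequently
\begin{equation*}
 H(w)=(-1)^{i+kw_i}\,g\bigl(z(\sigma^iw)\bigr)
\end{equation*}
has the same value for all $k$-slots $i$ of $w$. This defines a nonzero
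function with $H\circ\sigma=-H$, contrary to the ergodicity of $\mu$ under
$\sigma^2$. So $z$ is a $K$-process, and so is $\zeta_k$.
\end{proof}

\section{Carriers of finite capacity}
\label{sec finite}

Let $2\le l<\infty$, and write $T_l$ for the time evolution with capacity
$l$. Let $\WW_l$ be the set of paths that can be reduced $l$ times, that
is, whose $l$-slots are unbounded in both directions. There is no
condition on the density. By Lemma~\ref{reduce} such a path has exactly
one carrier of capacity $l$, and its records are the $l$-slots.

Let $\mu$ be a $\sigma$-invariant probability measure on $\WW_l$, and
define $d_k$, $\mu_k$ and $\nu_k$ for $k\le l$ as before. We treat all
strings of length at least $l$ as a single component
$\zeta_*=(\zeta_l,w^{(l)})$, and we let $\nu_*$ be its law under $\mu_l$.

\begin{theorem}\label{finite}
There is a unique $\sigma$-invariant probability measure $\mut$ on $\WW_l$
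with $(\mut)_l=\nu_1\otimes\dots\otimes\nu_{l-1}\otimes\nu_*$, and it is
invariant under $T_l$.
\begin{enumerate}
\item If $\nu_1,\dots,\nu_{l-1}$ are weakly mixing, then
$\frac1N\sum_{t<N}T_l^t\mu\to\mut$. In particular $T_l\mu=\mu$ if and only
if $\mu=\mut$.
\item If they are laws of $K$-processes, then $T_l^t\mu\to\mut$.
\item Every $\sigma$-invariant law on $\{0,1\}^\Z$ that has finite energy
and is ergodic under $\sigma^2$ is concentrated on $\WW_l$ and satisfies
the hypothesis of \textup{(2)}.
\end{enumerate}
\end{theorem}
\begin{proof}
We follow Section~\ref{sec limit} with $\muh=\mu_l$ and $q_k=d_k/d_l$.
Section~\ref{sec proof} proves Proposition~\ref{evolve} for $k\le l$, with
$T_{l-k}$ acting on $w^{(k)}$. So \eqref{key} holds for $k\le l$. For
$k=l$ we have $r_0=1$ and $T_0=\id$, so $T_l$ acts on Palm measures as
$R_{l-1}\times\id$ on the pair $(\xi_{l-1},\zeta_*)$.

The product measure is invariant under $R_{l-1}\times\id$. By
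Lemma~\ref{move} it is also invariant under the shift to the next record.
In \eqref{mn} take $x$ to be this record. Under the product measure the
means $p_k$ of $P_k$ satisfy $p_l=1$, $p_{l-1}=q_{l-1}$ and
$p_{k-1}-2p_k+p_{k+1}=2a_kp_k$ for $1\le k<l$. By \eqref{convex},
$p_0=q_0<\infty$. So $\mut$ exists and is unique by (E1), and it is
invariant under $T_l$. Lemma~\ref{transfer} remains true, since $Sf$ is
now a locally constant function of $(\xi_{l-1},\zeta_*)$.

In (1), a limit point $\pi$ of the averaged Palm measures is invariant
under $R_{l-1}\times\id$, and $\pi_k$ is invariant under $U_k$ and $V_k$
for $k<l$. Its components have the laws $\nu_1,\dots,\nu_{l-1},\nu_*$. The
induction in Proposition~\ref{indep} uses the new component only through
\eqref{cond}, so it applies with $\zeta_*$ in its last step. Hence $\pi$
is the product measure.

In (2) we need Lemma~\ref{forget} for the capacities $l-k\ge1$. By
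Lemma~\ref{reduce} the load at a site still depends only on the letters up
to that site. After a record the carrier is empty or full, and by
\eqref{time} the next box then receives the letter $0$ or $1$,
respectively, whatever it held before. The rest of the proof is unchanged,
and the law of $\zeta_*$ is constant in time.

In (3), finite energy and ergodicity give arbitrarily long runs of zeros
in both directions. A reduction shortens a run by at most one, so
$\mu(\WW_l)=1$. We then argue as for Theorem~\ref{limit}(3), with the
words $0^{l+1}000$ and $0^{l+1}100$ in place of $000$ and $100$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec proof}

We first follow one reduction through a time step, then $k$ reductions. In
the first two subsections the capacity $l$ may be finite or infinite, and
$w^{(k)}$ has the carrier of capacity $l-k$ provided by
Lemma~\ref{reduce}.

\subsection{A single column}

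The next lemma is the commutation of the $10$-elimination with the time
evolution \cite{MIT,YYT}, in a form that keeps track of the slots.

\begin{lemma}\label{one}
Let $l\ge1$, and let $w$ be a path with a carrier and with slots $s_j$
unbounded in both directions. The slots of $Tw$ are, in increasing order,
$\tilde s_j=s_j+r_j(w')$. With this numbering $(Tw)'=Tw'$, and $w$ and
$Tw$ have the same sequence $\zeta$.
\end{lemma}
\begin{proof}
By \eqref{flat}, the indicator that $i$ is a slot of $Tw$ is the indicator
that it is a slot of $w$, minus $r_i(w)$, plus $r_{i-1}(w)$. So each slot
that is a record moves one site to the right, the others stay, and no two
collide. By Lemma~\ref{reduce} this is the first statement.

If $s_j$ is not a record, then $(Tw)_{\tilde s_j}=1-w'_j$. If it is a
record, then $(Tw)_{\tilde s_j}=(Tw)_{s_j}=w'_j$, because $s_j+1$ is a
slot of $Tw$. Hence $(Tw)'=Tw'$. Finally, \eqref{gap} for $w$ and
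\eqref{flat} for $w'$ give
\begin{equation*}
 \tilde s_{j+1}-\tilde s_j=1+2\zeta(j)+|(Tw')_{j+1}-(Tw')_j|,
\end{equation*}
which is \eqref{gap} for $Tw$ with the same $\zeta$.
\end{proof}

\subsection{Proof of Proposition \ref{evolve}}

Let $k\le l$. Applying Lemma~\ref{one} $k$ times identifies $(Tw)^{(k)}$
with $Tw^{(k)}$. This gives an increasing bijection $\beta_k$ from the
$k$-slots of $w$ to those of $Tw$, which commutes with translations.
Suppose that $0$ is a $k$-slot of $w$, and put $r=r_0(w)=r_0(w^{(k)})$. We
claim that $Tw$, seen from $\beta_k(0)$, has coordinates
\begin{equation}\label{claim}
 \bigl(V_k^r\xi_k,\ Tw^{(k)}\bigr).
\end{equation}

This is trivial for $k=0$. For $k\ge1$ we know by induction that $Tw$ has
coordinates $(V_{k-1}^r\xi_{k-1},Tw^{(k-1)})$ when seen from
$\beta_{k-1}(0)$. By Lemma~\ref{one} for $w^{(k-1)}$, the site
$\beta_k(0)$ has index $r$ in $Tw^{(k-1)}$. Seen from there, the $k$-th
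component is $\zeta_k$ and the reduced path is $Tw^{(k)}$. If $r=0$ this
proves \eqref{claim}. If $r=1$ we move one step along $Tw^{(k-1)}$, and
this step ends at a slot of that path. By Lemma~\ref{move} the first $k-1$
components become $U_{k-1}V_{k-1}\xi_{k-1}=R_{k-1}\xi_{k-1}$. By
\eqref{UV} this is again \eqref{claim}.

Let $f\ge0$ be a measurable function of the path, and let $A$ be the event
that $0$ is a $k$-slot. By the $\sigma$-invariance of $\mu$,
\begin{equation*}
\begin{split}
 \mu\bigl(1_A(w)\,f(\sigma^{\beta_k(0)}Tw)\bigr)
 &=\sum_{i\in\Z}\mu\bigl(1_A(w)\,1_{\beta_k(0)=i}\,f(\sigma^iTw)\bigr)\\
 &=\sum_{i\in\Z}\mu\bigl(1_A(\sigma^{-i}w)\,1_{\beta_k(-i)=0}\,
   f(Tw)\bigr)\\
 &=\mu\bigl(1_A(Tw)\,f(Tw)\bigr).
\end{split}
\end{equation*}
The last step uses that $\beta_k$ is a bijection. Taking $f=1$ shows that
$d_k$ is conserved. For general $f$, the identity together with
\eqref{claim} is the second statement of the proposition. \qed

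\subsection{Passing between the levels}

We return to $l=\infty$ and prove the three implications of
Theorem~\ref{main}.

Suppose (1) holds, so that $\pi=\muh$ with $T\mu=\mu$. By \eqref{key},
$\pi_k$ is invariant under $V_k$ for every $k$. Since $V_{k+1}$ acts on
$\Xi_k$ as $U_kV_k$, the measure $\pi_k$ is invariant under $U_kV_k$ as
well, and hence under $U_k$. This is (2).

Suppose (2) holds. The path $w^{[k]}$ has coordinates $(\xi_k,0^\Z)$, and
its $k$-slots are its records. By Lemma~\ref{move} the shift to the next
record acts on it as $U_k$. Also $x_1(w^{[k]})\le x_1(w)$ has finite mean.
By (E1) the law of $w^{[k]}$ is the Palm measure of a state $\mu^{[k]}$.
By Proposition~\ref{evolve}, $(T\mu^{[k]})_k$ is the image of
$(\mu^{[k]})_k$ under $(\xi,0^\Z)\mapsto(V_k\xi,0^\Z)$, so these two
measures are equal. By (E1) again, $T\mu^{[k]}=\mu^{[k]}$. This is (3).

Suppose (3) holds, with stationary states $\mu^{[k]}$. Define a
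probability measure on $\WW$ by $\mu(f)=\pi(Sf)/\pi(x_1)$. Conditioning it
on $\Wh$ gives $\pi$. Let $f$ be a local function, or the composition of a
local function with $T$. Since $T$ acts on each excursion separately,
Lemma~\ref{level} shows that $Sf(w^{[k]})=Sf(w)$ for all large $k$.
Moreover $|Sf(w^{[k]})|\le\|f\|_\infty\,x_1(w)$. By \eqref{palm} and
dominated convergence, $\mu^{[k]}(f)\to\mu(f)$. Therefore $\mu$ is
invariant under $\sigma$ and under $T$, which is (1). \qed

\end{document}
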